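\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sk}{\mathfrak S_k}
\newcommand{\fU}{\mathfrak U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\vac}{[\emptyset]}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title[Dual pairs for spinor groups]{Dual pairs of the symmetric groups and the Spinor groups in arbitrary characteristic}
\author{Claude}
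\date{Autonomous unpublished manuscript}

\begin{abstract}
Koike proved in characteristic zero that $\Sk$ and $Pin(N)$ act as a dual pair on certain spaces $T^0_{k,s}$ of traceless tensors in $\Delta\otimes V^{\otimes k}$. We show that these spaces commute with every base change from $\Z$, that their multiplicity free decomposition survives as a filtration, and that $\Sk$ spans the centralizer of $Pin(N)$ over every commutative ring. The other half of the duality depends on the characteristic. For all $N\geq 3$ and all $k$ and $s$, we give an explicit necessary and sufficient condition for it to hold over a given field, including the fields of characteristic two.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we find all the fields over which the symmetric group $\Sk$ and $Pin(N)$ act as a dual pair on the traceless part $T^0_{k,s}$ of $\Delta\otimes V^{\otimes k}$. (See Definition \ref{def T0} and Theorem \ref{thm main}.) We write $V$ for the vector module, $\Delta$ for the spin module and $n$ for $\lfloor N/2\rfloor$. Throughout, $N\geq 3$ and $1\leq s\leq\min(k,n)$.

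Weyl \cite{weyl} constructed the irreducible representations of $O(N)$ from its duality with $\Sk$ on the traceless tensors. Koike \cite[Theorems 10.3 and 10.8]{ko} found the counterpart for the spin representations. In characteristic zero he proved
\begin{equation}\label{eqn koike}
T^0_{k,s}=\bigoplus_{\lam\vdash k,\ \ell(\lam)\leq s}\lam_{\Sk}\otimes[\Delta,\lam]_{Pin(N)},
\end{equation}
so that each of the two groups spans the centralizer of the other. His diagram algebra was developed further by Laudone \cite{la} and by McNamara and Savage \cite{ms}, and Sam and Snowden \cite{ss} carried the construction over to infinite rank. The dualities in these papers are in characteristic zero.

In positive characteristic the closest earlier work concerns the symplectic group. De Concini and Strickland \cite{ds} gave a characteristic free theory of its traceless tensors, and Hu \cite{hu} extended it to the partially harmonic tensors. Hu and Xiao \cite{hx} proved the double centralizer property for the duals of these spaces under a lower bound on the characteristic.

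Our first result is that one half of Koike's theorem needs no hypothesis. The space $T^0_{k,s}$ over a commutative ring is obtained by base change from a lattice, \eqref{eqn koike} becomes a filtration of this lattice, and the centralizer of $Pin(N)$ is the quotient of the group algebra of $\Sk$ by the alternating operator of degree $s+1$. (See Theorem \ref{thm integral}.)

The other half is governed by the set $Z(k,s)$ of the following integers $z$.
\begin{equation}\label{eqn Z}
\begin{array}{c|c|c}
 & z\ \text{even} & z\ \text{odd}\\ \hline
s=1 & k-1\leq z\leq 2k-2 & \text{none}\\ \hline
s=2 & -2\leq z\leq 2k-2,\ z\ne k-2 & k/2-2\leq z\leq k-3\\ \hline
s\geq3 & 2-2s\leq z\leq 2k-2 & 3-2s\leq z\leq k-3,\\
 & & z\neq-1\ \text{if}\ k\in\{3,5\}
\end{array}
\end{equation}
Let $N\geq5$. We prove that \emph{over a field of odd characteristic $p$, the two groups act on $T^0_{k,s}$ as a dual pair if and only if $p$ does not divide}
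\[
k!\prod_{z\in Z(k,s)}(N+z).
\]
\emph{In characteristic two they do so if and only if $k=1$ and $4\nmid N$, or $k=s=2$ and $4\mid N$.} For $N=3,4$ the answer is of a different kind, and the duality holds for infinitely many $k$ in each characteristic. If $s\neq2$, we obtain the exact criterion over every commutative ring. (See Theorem \ref{thm main} and Remark \ref{rem ring}.)

The sufficiency of these conditions comes from an evaluation of Jantzen's sum formula at the half-integral weights, given in Section \ref{sect irr}. (For the Weyl module with $k=1$ and $N$ odd, see also \cite{ggn}.) The necessity does not follow from it, since the duality can hold without semisimplicity. We obtain it in Section \ref{sect end} by constructing operators which commute with $\Sk$ and cannot come from the spinor group.

Two of our methods in Section \ref{sect int} have precedents. Filtrations cut out by weights are used for the symplectic group in \cite{hu}. The passage to vector bundles is an instance of the geometric technique of Kempf, Lascoux and Weyman, which is applied to spinors in characteristic zero in \cite{ss}.

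\section{Clifford Algebras and Weyl modules}\label{sect clif}

In this section we fix the integral forms and state the known results which we use.

Let $V$ be the lattice with basis $u_1,\dots,u_n,(u_0),u_{\bar n},\dots,u_{\bar1}$ and quadratic form $q(\sum t_au_a)=\sum_i t_it_{\bar i}\ (+\,t_0^2)$. The terms in parentheses occur only for odd $N$. In the Clifford algebra $Cl(V)$ we have $v^2=q(v)$. The module $\Delta$ is the exterior algebra on the $u_{\bar i}$, with basis $[I]$, $I\subseteq\{1,\dots,n\}$. On it $u_{\bar i}$ acts by the exterior product, $u_i$ by the interior product, and $u_0$ by $(-1)^{|I|}$. For even $N$, $\Delta^+$ and $\Delta^-$ are its even and odd parts. For odd $N$ we put $\Delta^+=\Delta^-=\Delta$.

Let $G=Spin(N)$. For the positive roots $\beta=\be_i-\be_j,\ \be_i+\be_j,\ (\be_i)$, $i<j$, we take the root vectors
\[
X_\beta=u_iu_{\bar j},\ u_iu_j,\ (u_iu_0),\qquad
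Y_\beta=u_ju_{\bar i},\ u_{\bar j}u_{\bar i},\ (u_0u_{\bar i}).
\]
They act on $\Delta$ by multiplication and on $V$ by commutators. The last simple root $\alpha_n$ is $\be_n$ or $\be_{n-1}+\be_n$. Let $\fU$ be Kostant's $\Z$-form of the enveloping algebra. Its image on any of our modules contains the projections to the weight spaces. Over an infinite field this image is the linear span of the image of $G$. A subscript $R$ or $K$ denotes extension of scalars.

Put $T_k=\Delta\otimes V^{\otimes k}$. Let $\gamma_i:T_k\to T_{k-1}$ be the map which lets the $i$-th vector act on the spinor. For $I\subseteq\{1,\dots,k\}$, let $\Alt_I$ be the signed sum of the permutations of the positions in $I$.

\begin{defn}\label{def T0}
For a commutative ring $R$, let $T^0_{k,s}(R)$ be the common kernel in $R\otimes T_k$ of all the $\gamma_i$ and all the $\Alt_I$ with $|I|=s+1$. The \emph{algebra of $Pin(N)$} on this space is the $R$-algebra generated by $\fU$ and, if $N$ is even, by the element $\omega=u_n-u_{\bar n}$ of $Pin(N)$. We say that $\Sk$ and $Pin(N)$ \emph{act as a dual pair} if this algebra and the image of $R[\Sk]$ are the full centralizers of each other.
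\end{defn}

For odd $N$ no further generator is needed, since $Pin(N)$ is generated by $Spin(N)$ and a central element acting by a sign. In Remark \ref{rem same} we check that $T^0_{k,s}(\mathbb R)$ is Koike's space.

We put
\[
T=\Delta^+\otimes V^{\otimes k},\qquad H(R)=T^0_{k,s}(R)\cap T_R,\qquad H=H(\Z).
\]
For even $N$ we have $T^0_{k,s}(R)=H(R)\oplus\omega H(R)$. The two summands have no weight in common, and $\omega$ commutes with $\Sk$ and normalizes $\fU$. Hence the algebra of $Pin(N)$ and the centralizer of $\Sk$ are the $2\times2$ matrix algebras over the image of $\fU_R$ in $\End H(R)$ and over $\End_{\Sk}H(R)$, respectively. The centralizer of $Pin(N)$ is $\End_{\fU}H(R)$. So for every $N$ it is enough to study $\fU$ and $\Sk$ on $H(R)$, and our results also apply to $Spin(2n)$ on each summand.

Let $\Lambda=\Lambda(k,s)$ be the set of partitions of $k$ with at most $s$ parts. Put $\hat\lam=\lam+(\frac12,\dots,\frac12)$. Let $W(\lam)$ be the integral Weyl module of highest weight $\hat\lam$, let $S^\lam$ be the Specht lattice, and let $f^\lam$ be its rank. We put
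\[
U_s=\langle u_1,\dots,u_s\rangle,\qquad M=M_s=\vac\otimes U_s^{\otimes k}\subseteq H,\qquad v_0=\vac\otimes u_1^{\otimes k}.
\]
Every weight $\xi$ of $T$ satisfies $\sum_{i\leq r}(\xi_i-\frac12)\leq k$ for all $r$, and $M$ is the sum of the weight spaces for which equality holds at $r=s$ and at $r=n$. Therefore $\hat\Lambda=\{\hat\lam:\lam\in\Lambda\}$ is upward closed among the dominant weights of $T$, and its order is the dominance order. By the classical Schur--Weyl reciprocity applied to $M_n$, the multiplicity of $W(\lam)_\Q$ in $T_\Q$ is $f^\lam$.

We give $T_k$ the positive definite form $(\ ,\ )$ for which the monomials are orthogonal and a monomial with $m$ factors $u_0$ has square length $2^m$. It is $\Sk$-invariant, and the adjoint of $X_\beta$ is $Y_\beta$.

We use the following facts. In (F1)--(F4), $K$ is algebraically closed and the modules are finite dimensional modules for a connected reductive group over $K$. See \cite[II.4 and II.5.4]{jan} and \cite{ma}.

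\begin{enumerate}
\item[(F1)] Tensor products and direct summands of modules with Weyl filtrations have Weyl filtrations. The multiplicities are determined by the character.
\item[(F2)] Let $Q$ have a Weyl filtration and let $\Sigma$ be upward closed among its dominant weights. The submodule generated by the weight spaces $Q_\xi$, $\xi\in\Sigma$, has a Weyl filtration by the factors with highest weights in $\Sigma$. The quotient has one by the remaining factors.
\item[(F3)] If $Q$ has a Weyl filtration, then $\Hom_G(Q,-)$ is exact on the modules with good filtrations, that is, filtrations by the dual Weyl modules $\nabla(\xi)$. The dimension of $\Hom_G(Q,\nabla(\xi))=\Hom_{B^-}(Q,K_\xi)$ is the multiplicity in $Q$ of the Weyl module of highest weight $\xi$. Every module embeds in one with a good filtration.
\item[(F4)] Let $P\supseteq B^+$ be the maximal parabolic subgroup belonging to a simple root $\alpha$. Let $F$ be the Weyl module of highest weight $\xi$ for its Levi factor. If $\langle\xi,\alpha^\vee\rangle\geq-1$, the bundle $G\times^PF^*$ has no higher cohomology. If $\xi$ is dominant, its space of sections is dual to the Weyl module of $G$ of highest weight $\xi$.
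\item[(F5)] Over any commutative ring $R$, the weight projections and the divided powers of the root vectors of $\mathfrak{gl}_s$ generate the Schur algebra $\End_{\Sk}((R^s)^{\otimes k})$. Its centralizer is $R[\Sk]/\mathfrak I_s$, where $\mathfrak I_s$ is the ideal generated by the $\Alt_I$ with $|I|=s+1$. (See \cite{cl,dp}, and \cite{dps,ha} for general $R$.)
\end{enumerate}

\section{The traceless tensors over the integers}\label{sect int}

In this section we prove the part of the duality which holds over every ring.

\begin{thm}\label{thm integral}
Let $R$ be any commutative ring.
\begin{enumerate}
\item We have $H=\fU M$ and $H(R)=H_R$.
\item Arrange the elements $\lam^1,\lam^2,\dots$ of $\Lambda$ in decreasing lexicographic order. There is a filtration $0=F_0\subset F_1\subset\cdots\subset F_{|\Lambda|}=H$, stable under $\fU$ and $\Sk$, with
\[
F_j/F_{j-1}\cong W(\lam^j)\otimes (S^{\lam^j})^*.
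\]
\item The action of $\Sk$ gives an isomorphism $R[\Sk]/\mathfrak I_s\cong\End_{\fU}(H_R)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem same}
Koike's projections of degree one are non-zero multiples of the $\gamma_i$ on each of the spaces $\Delta^{\pm}\otimes V^{\otimes k}$, by multiplicity one. He also imposes the contractions and the higher projections. These are equivariant maps to spaces $T_l$ with $l<k$, in which no weight of $M$ occurs. By (1) they vanish on our space, so the two definitions agree.
\end{rem}

We need three lemmas. In them the base is an algebraically closed field $K$ of any characteristic.

\begin{lem}\label{lem weyl}
The module $\Delta^+\otimes\bigwedge^rV\otimes V^{\otimes m}$ has a Weyl filtration for all $r,m\geq0$.
\end{lem}

\begin{proof}
We use a variant of Chevalley's identification of $Cl(V)$ with $\bigwedge V$. On $\Delta\otimes\bigwedge V$ put
\[
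c(v)(\sigma\otimes y)=(-1)^{\deg y}\,v\sigma\otimes y+\sigma\otimes v\wedge y .
\]
Since $c(v)^2=q(v)$, this defines an action of $Cl(V)$. The $G$-map
\[
Cl(V)\otimes\Delta\longrightarrow\Delta\otimes\textstyle\bigwedge V,\qquad a\otimes\sigma\longmapsto c(a)(\sigma\otimes1)
\]
sends $v_1\cdots v_r\otimes\sigma$ to $\sigma\otimes v_1\wedge\dots\wedge v_r$ plus terms of lower degree. So it is bijective.

For even $N$ we have $Cl(V)\cong\Delta\otimes\Delta^*$. For odd $N$ the even part of $Cl(V)$ is isomorphic to $\Delta\otimes\Delta^*$, and so is the odd part, by multiplication with the central unit $u_0\prod_i(u_iu_{\bar i}-u_{\bar i}u_i)$. The modules $\Delta^\pm$ and their duals are minuscule, and $V$ is a Weyl module. Now apply (F1).
\end{proof}

Let $\mathcal X=G/P\subseteq\mathbb P(\Delta^+)$ be the orbit of the line $K\vac$, and let $\cL=\mathcal O(1)$. The group $P$ belongs to $\alpha_n$ and stabilizes $U_n$. Let $\cU\subset V\otimes\mathcal O$ be the subbundle with fiber $U_n$, and define $\cN$ by
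\begin{equation}\label{eqn N}
0\longrightarrow\cN\longrightarrow V^*\otimes\mathcal O\longrightarrow\cU^*\longrightarrow0 .
\end{equation}

\begin{lem}\label{lem van}
For $a\geq0$, the bundle $\cL\otimes(\cU^*)^{\otimes a}\otimes\cN^{\otimes2}$ has no higher cohomology. Moreover $\dim H^0(\cL\otimes\cN)=\dim\Delta^-$.
\end{lem}

\begin{proof}
Case 1. \quad $N=2n$.

Here $\cN\cong\cU$. The first bundle is dual to the one with fiber $K\vac\otimes U_n^{\otimes a}\otimes(U_n^*)^{\otimes2}$. This fiber is a module for the Levi factor, and it has a Weyl filtration by (F1). All its weights satisfy $\xi_{n-1}+\xi_n\geq-1$, so (F4) applies. The module $K\vac\otimes U_n^*$ has highest weight $(\frac12,\dots,\frac12,-\frac12)$, so (F4) also gives the second assertion.

Case 2. \quad $N=2n+1$.

Embed $V$ in the space $\tilde V$ of dimension $2n+2$ by $u_0=u_{n+1}+u_{\overline{n+1}}$, and mark the objects attached to $\tilde V$ by a tilde. The module $\tilde\Delta^+$ restricts to $\Delta$, with the same highest weight vector. Thus $\mathcal X\subseteq\tilde{\mathcal X}$. Both varieties have dimension $n(n+1)/2$, so they are equal and $\cL=\tilde\cL$.

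We have $U_{n+1}\cap V=U_n$ and $U_{n+1}+V=\tilde V$. Hence $\cN\cong\tilde\cN$, and there is an exact sequence $0\to\mathcal O\to\tilde\cU^*\to\cU^*\to0$. The second assertion follows at once from Case 1. For the first, use this sequence to replace the factors $\tilde\cU^*$ by $\cU^*$ one at a time. At each step the cokernel of an injection between acyclic bundles is acyclic.
\end{proof}

\begin{lem}\label{lem gamma}
The common kernel of the $\gamma_i$ in $T_K$ is the $G$-submodule generated by $M_n$.
\end{lem}

\begin{proof}
For $0\leq j\leq k$ put $C_j=H^0(\cL\otimes(\cU^*)^{\otimes j})\otimes(V^*)^{\otimes(k-j)}$. Restriction gives maps $T_K^*=C_0\to C_1\to\dots\to C_k$. Let $D_j$ be the kernel of $C_0\to C_j$. Then $D_k$ is the annihilator of the submodule generated by $M_n$. So it suffices to prove
\begin{equation}\label{eqn D}
D_j=D_{j-1}+\operatorname{im}\gamma_j^*.
\end{equation}

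The multiplication $\Delta^+\otimes V\to\Delta^-$ is onto and kills $\vac\otimes U_n$. Its transpose therefore embeds $(\Delta^-)^*$ in $H^0(\cL\otimes\cN)$, and by Lemma \ref{lem van} the two spaces are equal. Thus
\[
\operatorname{im}\gamma_j^*=H^0\bigl(\cL\otimes(V^*)^{\otimes(j-1)}\otimes\cN\bigr)\otimes(V^*)^{\otimes(k-j)}.
\]
Replace the first $j-1$ factors $V^*$ by $\cU^*$, one at a time. By \eqref{eqn N} and Lemma \ref{lem van}, each step is surjective on sections. So $\operatorname{im}\gamma_j^*$ maps onto
\[
H^0\bigl(\cL\otimes(\cU^*)^{\otimes(j-1)}\otimes\cN\bigr)\otimes(V^*)^{\otimes(k-j)}=\ker(C_{j-1}\to C_j).
\]
This proves \eqref{eqn D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm integral}]
For a tableau $\mathsf t$ of shape $\lam\in\Lambda(k,n)$, filled with $1,\dots,k$, define
\[
\delta_{\mathsf t}(\sigma\otimes v_1\otimes\dots\otimes v_k)=\vac^*(\sigma)\prod_{C}\det\bigl(u_i^*(v_j)\bigr)_{1\leq i\leq|C|,\ j\in C},
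\]
where $C$ runs over the columns of $\mathsf t$. These are $B^-$-maps $T_K\to K_{\hat\lam}$. On $M_n$ they are the polytabloids. So they span the lattice $S^\lam$, and the $f^\lam$ standard ones are linearly independent on $M_n$ over every field.

Let $H'_s\subseteq T_K$ be generated by $M_s$. We first show that $H(K)=H'_s$. By Lemma \ref{lem gamma}, $H'_s\subseteq H(K)\subseteq H'_n$. The kernel of $\Alt_I$ is the kernel of the exterior product $\wedge_I$ of the factors in $I$. So we must prove the injectivity of
\[
\phi=(\wedge_I):\ Q=H'_n/H'_s\longrightarrow Q'=\bigoplus_{|I|=s+1}\Delta^+\otimes\textstyle\bigwedge^{s+1}V\otimes V^{\otimes(k-s-1)} .
\]
By Lemma \ref{lem weyl} and (F2), both sides have Weyl filtrations. The factors of $Q$ are the $W(\lam)_K$ with $\lam\vdash k$ and $s<\ell(\lam)\leq n$, each $f^\lam$ times. For such a $\lam$, (F3) shows that the standard $\delta_{\mathsf t}$ vanish on $H'_s$ and form a basis of $\Hom_G(Q,\nabla(\hat\lam))$. Each $\delta_{\mathsf t}$ factors through the surjection $\wedge_I$ on $T_K$, for $I$ contained in the first column of $\mathsf t$.

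Hence $\Hom_G(Q',F)\to\Hom_G(Q,F)$ is onto for every $F=\nabla(\xi)$. By (F3) it is onto for every $F$ with a good filtration. An embedding of $Q$ into such an $F$ then factors through $\phi$, so $\phi$ is injective.

Now let $F_j\subseteq T$ be generated over $\fU$ by the weight spaces of $\hat\lam^1,\dots,\hat\lam^j$. By (F2), the dimension of its image in $T_K$ does not depend on $K$. Therefore $T/F_j$ is torsion free. The last $F_j$ is $\fU M$. By what we have just shown, the map $(\gamma_i,\Alt_I)$ on $T/\fU M$ is injective modulo every prime. It is therefore a split injection of lattices, and (1) follows.

Put $\lam=\lam^j$. The lattice $F_j/F_{j-1}$ is generated by its $\hat\lam$-weight space $S$, which has rank $f^\lam$ and consists of highest weight vectors. The resulting surjection $W(\lam)\otimes S\to F_j/F_{j-1}$ is bijective, because the ranks agree. The standard $\delta_{\mathsf t}$ lie in $S^*$ and are independent modulo every prime. So $S^*=S^\lam$, which gives (2).

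Finally, a $\fU$-endomorphism of $H_R$ preserves $M_R$ and is determined by its restriction to $M_R$. By (F5) this restriction is given by a unique element of $R[\Sk]/\mathfrak I_s$. Since this algebra acts on $H_R$, we have (3).
\end{proof}

\section{Irreducibility of the spin Weyl modules}\label{sect irr}

In this section $K$ has characteristic $p>0$ and $\nu$ is the $p$-adic valuation. We evaluate the sum formula at $\hat\lam$ and derive the set $Z(k,s)$ from it.

Let $\ell(\lam)\leq n$ and $x=\hat\lam+\rho$, so that $x_i=\lam_i-i+(N+1)/2$. Let $\chi(y)$ be Weyl's character with parameter $y=\xi+\rho$; it is alternating in $y$ under the Weyl group. By \cite[II.8.19]{jan}, $W(\lam)_K$ has a filtration $W^1\supseteq W^2\supseteq\cdots$ in which $W^1$ is the maximal submodule and
\begin{equation}\label{eqn sum}
J(\lam):=\sum_{i>0}\operatorname{ch}W^i=\sum_{\beta>0}\ \sum_{0<m<h_\beta/2}\nu\Bigl(\frac{h_\beta-m}{m}\Bigr)\chi(x-m\beta),
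\end{equation}
where $h_\beta=\langle x,\beta^\vee\rangle$. Here we have combined the terms $m$ and $h_\beta-m$ of the usual formula. The summand is unchanged when $m$ is replaced by $h_\beta-m$.

We call the positive elements of $(N+1)/2+\Z$ \emph{positions}. The $x_i$ are the \emph{beads} and the other positions are the \emph{holes}. The boxes $(i,j)$ of $\lam$ correspond to the pairs of a bead $a=x_i$ and a hole $c<a$. The hook length is $a-c$, and
\[
a+c=N+z(i,j),\qquad\text{where}\quad z(i,j)=(\lam_i-i)+(j-\lam'_j).
\]
Thus $z(i,j)$ is the sum of the contents of the two ends of the hook.

For a set $\mathcal Y$ of $n$ positions, there is a unique dominant $\xi$, congruent to $\hat\lam$ modulo the root lattice, such that $\mathcal Y$ is the set of absolute values of the entries of $\xi+\rho$. Let $j_{\mathcal Y}$ be the coefficient of $\chi(\xi+\rho)$ in $J(\lam)$.

\begin{lem}\label{lem coeff}
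The coefficient $j_{\mathcal Y}$ is zero except possibly in the following cases.
\begin{enumerate}
\item[(a)] $\mathcal Y$ arises by replacing a bead $a$ by a hole $c<a$. Then
\[
\pm j_{\mathcal Y}=\ep_0\,\nu(r)-\ep_+\,\nu(2r)-\ep_-\,\nu(r/2),\qquad r=\frac{a+c}{a-c}.
\]
Here $\ep_0=N-2n$, and $\ep_\pm$ is $1$ if $(a\pm c)/2$ is a bead and $0$ otherwise.
\item[(b)] $\mathcal Y$ arises by replacing beads $a>b$ by holes $c>d$, where $c<a$, and either $a+d=b+c$ or $c+d=a\pm b$. Then $\pm j_{\mathcal Y}$ is $\nu\bigl(\frac{a+d}{a-c}\bigr)$ or $\nu\bigl(\frac{a-d}{a-c}\bigr)$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $x-m\beta$ is shorter than $x$ and differs from it in at most two entries. So one or two beads are replaced.

Case 1. \quad Two beads $a>b$ are replaced.

The root $\beta$ involves these two entries, and $h_\beta=a\pm b$. The new entries are $a-m$ and $b\mp m$, and $m<h_\beta/2$ gives $a-m>|b\mp m|$. Hence $m=a-c$, and $d$ is one of $b-m$, $b+m$, $m-b$. These alternatives exclude each other and are the three equations in (b). We have $h_\beta-m=a+d$ in the first and $h_\beta-m=a-d$ in the other two.

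Case 2. \quad One bead $a$ is replaced by $c<a$.

Let $\chi'$ be the value of $\chi$ when $c$ is written in the place of $a$. For odd $N$ the short root contributes $\nu(r)\chi'$. A long root must involve $a$ and another bead $b$, and the two new entries must have absolute values $b$ and $c$. This is impossible for $\be_i-\be_j$, which preserves the sum and the positivity of the entries. For $\be_i+\be_j$ the difference is preserved, so $a-b=\pm b\pm c$, that is, $b=(a\pm c)/2$.

If $b=(a+c)/2$, then $m=a-b$ sends $(a,b)$ to $(b,c)$ and contributes $-\nu(2r)\chi'$. If $b=(a-c)/2$, then $m=2b$ sends $(a,b)$ to $(c,-b)$, with coefficient $\nu(r/2)$. In each case the only other solution is $h_\beta-m$. For odd $N$ the last character is $-\chi'$, and (a) follows. For even $N$ at most one of $(a\pm c)/2$ is a position, so there is at most one term, and (a) follows again.
\end{proof}

\begin{defn}
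A box $(i,j)$ with $z=z(i,j)$ is \emph{inactive} if $z$ is odd, its leg length $\lam'_j-i$ is even, and the set $\{\lam_t-t: i<t\leq\lam'_j\}$ is stable under $y\mapsto z-1-y$. All the other boxes are \emph{active}.
\end{defn}

In terms of the pair $(a,c)$, a box is inactive when $a-c$ is even, the midpoint $(a+c)/2$ is a hole, and the beads strictly between $c$ and $a$ are symmetric about the midpoint.

\begin{thm}\label{thm irr}
Let $p$ be odd and let $\lam$ be a $p$-core, that is, let no hook length of $\lam$ be divisible by $p$. Then $W(\lam)_K$ is irreducible if and only if $p\nmid N+z(i,j)$ for every active box $(i,j)$.
\end{thm}

\begin{proof}
We must decide when $J(\lam)=0$. In Lemma \ref{lem coeff}(b) the numbers $a-c$ and $a-d$ are hook lengths. So a non-zero coefficient of this kind exists exactly when, for some box $(a,d)$ with $p\mid a+d$, there is a bead $b$ strictly between $d$ and $a$ whose mirror image $a+d-b$ is a hole.

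In (a) we have $\pm j_{\mathcal Y}=(\ep_0-\ep_+-\ep_-)\,\nu(a+c)$. Suppose that $p\mid a+c$. Then $(a-c)/2$ is not a hole, for otherwise $(a+c)/2$ would be a hook length. Thus $\ep_-=1$ exactly when $a-c\equiv N+1\pmod2$. If $a-c$ is odd, then $\ep_+=0$ and $\ep_0\neq\ep_-$, so $j_{\mathcal Y}\neq0$. If $a-c$ is even, then $\ep_0=\ep_-$, so $j_{\mathcal Y}\neq0$ exactly when the midpoint is a bead. Together these are the conditions for a box to be active.
\end{proof}

\begin{lem}\label{lem Z}
The values of $z$ on the active boxes of the partitions in $\Lambda(k,s)$ form the set $Z(k,s)$ of \eqref{eqn Z}.
\end{lem}

\begin{proof}
We always have $2-2s\leq z\leq2k-2$. An active box with odd $z$ has a positive leg length, so it satisfies $z\leq(\lam_1-1)+(\lam_2-2)\leq k-3$.

Case 1. \quad $s=1$.

We have $z(1,j)=k+j-2$, and the active boxes are those with even $z$.

Case 2. \quad $s=2$.

A removable box of content $c$ is active and has $z=2c$. The contents of the removable boxes of the partitions $(k-b,b)$ are the integers $c$ with
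\begin{equation}\label{eqn contents}
-1\leq c\leq k-1,\qquad c\neq c_0:=\lfloor k/2\rfloor-1 .
\end{equation}
The boxes $(1,j)$ with $j\leq b$ have leg length one and $z=k-b+j-3$. They give exactly the integers $z$ with $k/2-2\leq z\leq k-3$. For odd $k$ these include $2c_0=k-3$. The remaining boxes have leg length zero, and $z\geq k-1$ or $z\leq k-4$. So $k-2$ never occurs.

Case 3. \quad $s\geq3$.

For $2\leq i<s$, the two lowest boxes of $(k-i,1^i)$ give $-2i$ and $1-2i$. For even $k$, the last box in the first row of $(k/2,k/2-1,1)$ gives $k-2$. In view of Case 2, it remains to treat the odd $z\geq-1$ with $k\geq2z+5$. We take the following boxes.
\[
\begin{array}{l|l|c}
k & \lam & \text{box}\\ \hline
k\geq2z+8 & (k-z-5,\,z+3,\,2) & (2,2)\\
k=2z+7,\ z\geq1 & (z+2,\,z+2,\,3) & (2,3)\\
k=2z+6 & (z+3,\,z+2,\,1) & (1,1)\\
k=2z+5,\ z\geq1 & (z+3,\,z+1,\,1) & (1,1)
\end{array}
\]
The first two have leg length one. The last two are active because $(\lam_2-2)+(\lam_3-3)\neq z-1$.

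Only $z=-1$ with $k=3,5$ is left. The hook length is then $2$ or $4$. An active box with hook length $2$ requires $\lam_i=\lam_{i+1}=i>\lam_{i+2}$ for some $i$, hence $k=2$ or $k\geq6$. Hook length $4$ occurs only for the box $(1,1)$ of $(2,2,1)$, which is inactive.
\end{proof}

We shall use the following condition on the prime $p$.
\begin{equation}\tag{C}
\text{Every composition factor of $H_K$ has its highest weight in $\hat\Lambda$.}
\end{equation}

\begin{lem}\label{lem C}
Condition {\rm(C)} holds if and only if each $J(\lam)$, $\lam\in\Lambda$, is a linear combination of the characters $\operatorname{ch}W(\mu)$, $\mu\in\Lambda$.
\end{lem}

\begin{proof}
By Theorem \ref{thm integral}(2), the composition factors of $H_K$ are those of the $W(\lam)_K$. Under (C), the Weyl characters and the irreducible characters belonging to $\hat\Lambda$ span the same lattice, and $J(\lam)$ lies in it. Conversely, every composition factor of $W^1$ occurs in $J(\lam)$ with a positive coefficient, and $J(\lam)$ involves only weights below $\hat\lam$. So (C) follows by induction on the dominance order.
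\end{proof}

\section{Endomorphisms commuting with the symmetric group}\label{sect end}

In this section we compare the image $A$ of $\fU$ in $\End(H)$ with $E=\End_{\Sk}(H)$. By Theorem \ref{thm integral}(3), the two groups act as a dual pair over $R$ if and only if $A_R\to\End_{\Sk}(H_R)$ is onto. In that case we say briefly that \emph{the duality holds over $R$}.

By Theorem \ref{thm integral}(2) it holds over $\Q$, so $E/A$ is finite. We call a prime $p$ \emph{admissible} if $A_{(p)}=E_{(p)}$, where the subscript denotes localization at $p$. Let $e\in A$ be the projection to $M$. As before, $K$ is a field of characteristic $p$.

\begin{lem}\label{lem base}
\begin{enumerate}
\item If $p$ satisfies {\rm(C)}, the duality holds over $K$.
\item If the duality holds over $\mathbb F_p$ for every prime $p$ which is not invertible in $R$, then it holds over $R$.
\item If the duality holds over $R$, then every prime which is not invertible in $R$ is admissible.
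\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\bar A$ be the image of $A_K$. By (C), $e$ acts non-trivially on every simple $\bar A$-module. So $1=\sum a_ieb_i$ with $a_i,b_i\in\bar A$. If $\theta$ commutes with $\Sk$, then $\theta=\sum a_i(eb_i\theta a_je)b_j$. Each middle factor lies in $\End_{\Sk}(M_K)$, which is $e\bar Ae$ by (F5).

(2), (3) The lattice $E$ is the kernel of the map $\psi:\End(H)\to\End(H)^{k-1}$ given by the commutators with the adjacent transpositions. Hence $E_R$ embeds in $\End_{\Sk}(H_R)$. The duality holds over $R$ if and only if $R\otimes(E/A)=0$ and $\psi$ is injective on $R\otimes(\End(H)/E)$. This gives (3). Over $\mathbb F_p$ the two conditions say that $p$ divides neither $|E/A|$ nor any non-zero elementary divisor of $\psi$. So under the hypothesis of (2) all these integers are invertible in $R$, and both conditions hold.
\end{proof}

\begin{lem}\label{lem core}
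Let $p$ be admissible and $\lam\in\Lambda$. If $\lam$ is a $p$-core or $s=1$, then $W(\lam)_K$ is irreducible.
\end{lem}

\begin{proof}
No other member of $\Lambda$ lies in the $p$-block of $\lam$. Applying the block idempotent to the filtration of Theorem \ref{thm integral}(2), we see that $W(\lam)_{(p)}\otimes(S^\lam)^*$ is a direct summand of $H_{(p)}$. So every endomorphism of $W(\lam)_{(p)}$ is induced by an element of $E_{(p)}=A_{(p)}$.
\end{proof}

The next lemma applies also to the partitions which are not $p$-cores. Let $\Phi_1$ consist of the roots $\be_i$ if $N$ is odd, and of the roots $\be_i+\be_j$ if $N$ is even.

\begin{lem}\label{lem level}
Let $p$ be admissible, $\lam\in\Lambda$ and $\beta\in\Phi_1$. If the entries of $\lam-\beta$ are weakly decreasing, then
\[
p\nmid\langle\hat\lam+\rho,\beta^\vee\rangle-1 .
\]
In particular, if $2\ell(\lam)<N$ and $\lam$ has a removable box of content $c$, then $p\nmid N+2c$ for odd $N$, and $p\nmid n+c$ for even $N$.
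\end{lem}

\begin{proof}
Let $H^{j}$ be the sum of the weight spaces $H_\xi$ for which $\alpha_n$ has coefficient $j$ in $\widehat{(k)}-\xi$. The roots in $\Phi_1$ are those in which $\alpha_n$ has coefficient one. Put $\mathfrak n=\bigoplus_{\beta\in\Phi_1}\Z Y_\beta$ and consider the $\Sk$-maps
\begin{align*}
\mu&:\mathfrak n\otimes H^0\to H^1, & \mu(Y\otimes h)&=Yh,\\
\kappa&:H^1\to\mathfrak n\otimes H^0, & \kappa(h)&=\textstyle\sum_{\beta\in\Phi_1}Y_\beta\otimes X_\beta h .
\end{align*}
Since $H^0$ contains $M$ and is stable under the parabolic subalgebra of $\fU$, the integral PBW theorem and Theorem \ref{thm integral}(1) show that $\mu$ is onto.

Over $\Q$, the space $\mathfrak n\otimes H^0$ is the first layer of the generalized Verma module induced from $H^0$, and $\kappa\mu$ is the operator $\sum_{\beta\in\Phi_1}Y_\beta X_\beta$ on it. By Pieri's rule, its $\mathfrak{gl}_n$-components have the highest weights $\hat\lam-\beta$, with $\lam$ and $\beta$ as in the statement. The Casimir element is a scalar on the module induced from $\hat\lam$, and all the roots in $\Phi_1$ have the same length. Applying it to a highest weight vector of such a component, we find that $\kappa\mu$ acts there by
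\[
\frac{|\hat\lam+\rho|^2-|\hat\lam+\rho-\beta|^2}{|\beta|^2}=\langle\hat\lam+\rho,\beta^\vee\rangle-1 .
\]
These numbers are positive integers. Therefore $\mu$ is an isomorphism of lattices.

The components $H^1\to H^0$ of $\mu^{-1}$, extended by zero on the other $H^j$, belong to $E$ and hence to $A_{(p)}$. By the PBW theorem, a map $H^1\to H^0$ induced by $A_{(p)}$ has the form $\sum_{\beta\in\Phi_1}a_\beta X_\beta$ with $a_\beta\in\End(H^0_{(p)})$. So $\mu^{-1}=\theta\kappa$ for an endomorphism $\theta$ of $(\mathfrak n\otimes H^0)_{(p)}$. Then $\theta\kappa\mu=1$, and no eigenvalue of $\kappa\mu$ is divisible by $p$.

For a removable box in row $i$, take $\beta=\be_i$ or $\beta=\be_i+\be_n$.
\end{proof}

\begin{lem}\label{lem adj}
\begin{enumerate}
\item If $s=k$ and $p$ is admissible, then $p$ satisfies {\rm(C)}.
\item If $N\geq5$ is odd and $k\geq2$, then $2$ is not admissible.
\end{enumerate}
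\end{lem}

\begin{proof}
Let $p$ be admissible and let $\pi:T_\Q\to H_\Q$ be the orthogonal projection. The algebra $A$ is stable under taking adjoints on $H_\Q$, so $E_{(p)}$ is stable too.

(1) Put $v=\vac\otimes u_1\otimes\dots\otimes u_k$. For $t\in T$, the map $h\mapsto\sum_{w\in\Sk}(wt,h)\,wv$ lies in $E$, and its adjoint sends $v$ to $\pi t$. Hence $\pi$ is an $\Sk$-retraction of $T_{(p)}$ onto $H_{(p)}$. The $\Sk$-module $T$ is a direct sum of Young permutation modules, each of which is isomorphic to a weight space of $M$. Thus $1\in E_{(p)}eE_{(p)}=A_{(p)}eA_{(p)}$. So every composition factor of $H_K$ has a weight in common with $M$, and (C) follows.

(2) Suppose that $p=2$. We identify the symmetric tensors with the $\Delta$-valued polynomials in variables $y_a$, so that the sum over the orbit of a monomial corresponds to a product of divided powers $y_a^{(m)}=y_a^m/m!$. Each $\gamma_i$ and the sum of the adjoints of the $\gamma_i$ become
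\[
\partial=\sum_a u_a\frac{\partial}{\partial y_a},\qquad
\eta=\sum_{i=1}^n(u_{\bar i}\,y_i+u_i\,y_{\bar i})+\tfrac12u_0y_0 ,
\]
respectively. We have $\partial\eta+\eta\partial=N/2+\deg$ and $\eta^2=\sum_i y_iy_{\bar i}+y_0^2/4$.

Take $t=\frac14\vac\,y_1^{(k-2)}y_0^{(2)}$. Since $(t,T)\subseteq\Z$, the map $h\mapsto(t,h)v_0$ lies in $E$. Its adjoint sends $v_0$ to $\pi t$, so $\pi t\in H_{(2)}$. On the other hand,
\[
\partial t=\tfrac14\vac\,y_1^{(k-2)}y_0,\qquad\partial^2t=\tfrac14\vac\,y_1^{(k-2)},\qquad\partial^3t=0 .
\]
The commutation relation gives $\partial(\eta\partial t+\eta^2\partial^2t)=(N/2+k-1)\,\partial t$. The image of $\eta$ is orthogonal to $H$. So, as in the Fischer decomposition of Clifford analysis,
\[
\pi t=t-\frac{2}{N+2k-2}\,(\eta\partial t+\eta^2\partial^2t).
\]
The coefficient of $\vac\,y_1^{(k-2)}y_2y_{\bar2}$ in $\pi t$ is $-1/(2(N+2k-2))$. This is not $2$-integral, a contradiction.
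\end{proof}

The last lemma of this section uses the duality over the field itself.

\begin{lem}\label{lem two}
Let $s=2$ and $N\geq6$. Let $p$ be odd, with $p\leq k\leq2p-2$ and $p\mid N+2\lfloor k/2\rfloor-2$. Then the duality fails over $K$.
\end{lem}

\begin{proof}
Let $\bar H$ be the space of $\Sk$-coinvariants of $H_K$, and put $\lam=(p-1,k-p+1)$. The only members of $\Lambda$ with $p$-core $(k-p)$ are $(k)$ and $\lam$. So the block idempotent and Theorem \ref{thm integral}(2) give a surjection $H_K\to W(\lam)_K\otimes(S^\lam_K)^*$. Since $\lam_1=p-1$ and $\lam_2<p$, the Specht module $S^\lam_K$ contains the trivial module \cite[Theorem 24.4]{ja}. Therefore $\bar H$ maps onto $W(\lam)_K$.

Suppose that the duality holds. For $\varphi\in\bar H^*$, the map $h\mapsto\varphi(h)v_0$ commutes with $\Sk$, so it is induced by some $u\in\fU_K$. Then $\varphi(h)=(v_0,uh)=(u^\dagger v_0,h)$, where $u^\dagger$ is the adjoint. Thus the form maps $K\otimes\fU v_0=W((k))_K$ onto $\bar H^*$, and
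\begin{equation}\label{eqn ineq}
\operatorname{rank}W(\lam)_\xi\leq\dim\bar H_\xi\leq\operatorname{rank}W((k))_\xi\quad\text{for all }\xi .
\end{equation}
For $\xi=\hat\tau$ with $\tau\vdash k$, the outer terms are the Kostka number $K_{\lam\tau}$ and $1$. If $\lam_1>\lam_2$, then $K_{\lam\tau}=2$ for $\tau=(\lam_1-1,\lam_2,1)$. If $\lam_1=\lam_2$ and $n\geq4$, then $K_{\lam\tau}=2$ for $\tau=(p-2,p-2,1,1)$. Both contradict \eqref{eqn ineq}.

There remains the case $k=2p-2$, $n=3$. Then $p\mid N-4$, so $(N,k,p)=(7,4,3)$. The ranks of $W((4))$ and $W((2,2))$ are $1008$ and $720$. The vector $v_0$ survives in $\bar H$, so the simple module $L$ of highest weight $\widehat{(4)}$ occurs in the kernel of $\bar H\to W((2,2))_K$. Hence $\dim L\leq288$. But $\widehat{(4)}=\widehat{(1)}+3\be_1$, and $W((1))_K$ is irreducible of dimension $48$ by Theorem \ref{thm irr}. Steinberg's tensor product theorem \cite{st} gives $\dim L=48\cdot7=336$, a contradiction.
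\end{proof}

\section{Dual Pair in arbitrary characteristic}\label{sect dual}

In this section we combine the preceding results and prove the main theorem.

\begin{defn}
A prime $p$ is \emph{regular} for $(N,k,s)$ in the following cases.
\begin{enumerate}
\item $N\geq5$, $p$ is odd, $p>k$, and $p\nmid N+z$ for all $z\in Z(k,s)$.
\item $N\geq5$, $p=2$, and either $k=1$ and $4\nmid N$, or $k=s=2$ and $4\mid N$.
\item $N=4$, $s=1$ and $p>k+1$.
\item $N=4$, $s=2$ and $k+2=ap^j$ with $1\leq a<p$, $j\geq0$.
\item $N=3$ and $2k+2=ap^j$ with $1\leq a<p$, $j\geq0$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm main}
Let $N\geq3$ and $1\leq s\leq\min(k,n)$.
\begin{enumerate}
\item For a field $K$ of characteristic $p>0$, the following are equivalent.
\begin{enumerate}
\item $\Sk$ and $Pin(N)$ act on $T^0_{k,s}(K)$ as a dual pair.
\item $p$ satisfies {\rm(C)}.
\item $p$ is regular for $(N,k,s)$.
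\end{enumerate}
\item Let $R$ be a commutative ring. If all the non-regular primes are invertible in $R$, then $\Sk$ and $Pin(N)$ act on $T^0_{k,s}(R)$ as a dual pair. If $s\neq2$, the converse also holds.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem ring}
For $s=2$ and a ring which is not a field, we do not prove the converse in full. The proof shows that the duality forces every non-regular prime to be invertible, except possibly the primes in Lemma \ref{lem two}. Over fields there is no exception.
\end{rem}

\begin{proof}
We prove two assertions.
\begin{enumerate}
\item[(I)] A regular prime satisfies (C).
\item[(II)] An admissible prime is regular, or else it satisfies the hypotheses of Lemma \ref{lem two}.
\end{enumerate}
The theorem then follows from Lemmas \ref{lem base} and \ref{lem two}. In Cases 1--5 we assume $N\geq5$.

\medskip
Case 1. \quad $p$ is odd and $p>k$.

Every $\lam\in\Lambda$ is a $p$-core. By Theorem \ref{thm irr} and Lemma \ref{lem Z}, $p$ is regular if and only if all the $W(\lam)_K$ are irreducible. This gives (I), and Lemma \ref{lem core} gives (II).

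\medskip
Case 2. \quad $p=2$ and $k=1$.

There is one box, and $r=N$ in Lemma \ref{lem coeff}(a). The coefficient is $\pm\nu(N)$ for odd $N$ and $\pm\nu(N/2)$ for even $N$. So $H_K=W((1))_K$ is irreducible if and only if $4\nmid N$. We conclude as in Case 1.

\medskip
Case 3. \quad $s=1$ and $p\leq k$.

Here $p$ is not regular, and we show that it is not admissible. Otherwise $H_K=W((k))_K$ is irreducible by Lemma \ref{lem core}, so the form is non-degenerate on it. For a composition $\tau$ of $k$ into $n$ parts, the weight space $H_{\hat\tau}$ is spanned by an orbit sum of square length $k!/\prod\tau_i!$. If $n\geq3$, this number is divisible by $p$ for $\tau=(k-p,p-1,1)$, a contradiction.

Let $N=5$. Then $p$ is odd by Lemma \ref{lem adj}(2). Taking $\tau=(k-p+1,p-1)$ we get $p\nmid\binom{k}{p-1}$, that is, $p\mid k+1$. For the bead $a=k+2$ and the hole $c=a-p$, Lemma \ref{lem coeff}(a) gives $\pm j_{\mathcal Y}=\nu(2k+4-p)-1=-1$. This again contradicts the irreducibility.

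\medskip
Case 4. \quad $p=2$ and $s\geq2$.

Let $2$ be admissible. By Lemma \ref{lem adj}(2), $N=2n\geq6$. Lemma \ref{lem level} for $\lam=(k)$ shows that $n+k-1$ is odd. If $k\geq3$, the same lemma for $(k-1,1)$ shows that $n+k-2$ is odd too, which is absurd. So $k=2$ and $n$ is even. This proves (II).

For (I), let $k=s=2$ and let $n$ be even. In Lemma \ref{lem coeff}(a), the removable boxes of $(2)$ and $(1,1)$ give, up to sign, $\nu(n+1)$ and $\nu(n-1)$. Their boxes $(1,1)$ give $0$ and $\nu(N-1)$. All of these vanish. A coefficient of type (b) needs two holes below a bead, so $\lam=(2)$ and $(a,c,d)=(n+\frac32,n+\frac12,n-\frac12)$. The only possible bead is $b=n-\frac32$, and it leads to the partition $(1,1)\in\Lambda$. So (C) holds by Lemma \ref{lem C}.

\medskip
Case 5. \quad $p$ is odd, $p\leq k$ and $s\geq2$.

Here $p$ is not regular, so only (II) needs a proof. Let $p$ be admissible, and put $m=\lfloor k/2\rfloor$ and $c_0=m-1$. The congruence $N+2c\equiv0\pmod p$ has a solution with $-1\leq c\leq k-1$. By \eqref{eqn contents} and Lemma \ref{lem level}, $c_0$ is the only such solution. In particular $c_0+p\geq k$, so
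\[
p\mid N+2m-2\qquad\text{and}\qquad p\leq k\leq2p-2 .
\]
If $N=5$, then $2m+3$ is an odd multiple of $p$ with $p<2m+3\leq2p+1$, which is impossible. Hence $N\geq6$. If $s=2$, we have the hypotheses of Lemma \ref{lem two}. For $s\geq3$ we derive a contradiction.

Case 5-1. \quad $N=6$.

Since $p\mid m+2$ and $m<p$, we have $k=2p-4$ or $k=2p-3$. As $k\geq p$, the sequence $\lam=(k-p+1,\frac{p-1}2,\frac{p-1}2)$ is a partition in both cases. For $\beta=\be_2+\be_3$ we have $\langle\hat\lam+\rho,\beta^\vee\rangle-1=p$, contrary to Lemma \ref{lem level}.

Case 5-2. \quad $N\geq7$ and $k\neq3,5$.

The partition $(m,m-1,k-2m+1)$ has a removable box of content $c_0$, contrary to Lemma \ref{lem level}.

Case 5-3. \quad $N\geq7$ and $k=5$.

Then $p=5$ divides $N+2$. The box $(1,2)$ of the $5$-core $(3,2)$ has $z=2$ and is active. So $W((3,2))_K$ is reducible by Theorem \ref{thm irr}, contrary to Lemma \ref{lem core}.

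Case 5-4. \quad $N\geq7$ and $k=3$.

Then $s=p=3$ and $3\mid N$. By Lemma \ref{lem adj}(1), condition (C) holds. For the box $(1,1)$ of $(3)$ we have $r=(N+2)/3$ and $\ep_+=0$, and exactly one of $\ep_0$, $\ep_-$ is $1$. Thus $j_{\mathcal Y}=\pm1$, where $\mathcal Y$ is the set of beads of the empty partition. This contradicts Lemma \ref{lem C}.

\medskip
Case 6. \quad $N=3$ or $N=4$.

Let $D^m$ be the Weyl module of $SL_2$ of highest weight $m$. It is irreducible over $K$ if and only if no $\binom mi$ is divisible by $p$, that is, $m+1=ap^j$ with $1\leq a<p$.

If $N=3$, then $H=D^{2k+1}$. If $N=4$ and $s=1$, then $G=SL_2\times SL_2$ and $H=D^{k+1}\boxtimes D^k$. The numbers $k+1$ and $k+2$ are both of the above form exactly when $k+2\leq p$. In these two cases we conclude as in Case 1.

If $N=4$ and $s=2$, we have $V=D^1\boxtimes D^1$ and $\Delta^+=D^1\boxtimes D^0$. Theorem \ref{thm integral}(1) gives $H=D^{k+1}\boxtimes(D^1)^{\otimes k}$, with $\Sk$ acting only on the second factor. If $D^{k+1}_K$ is irreducible, all the composition factors have highest weights with $\xi_1+\xi_2=k+1$, so (C) holds. Conversely, let $p$ be admissible and let $D'$ be a submodule of $D^{k+1}_K$. Then $D'\boxtimes(D^1_K)^{\otimes k}$ is stable under $E$, which contains $\End(D^{k+1})\otimes1$. So $D'$ is zero or the whole module. This completes the proof.
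\end{proof}

\begin{exmp}
(1) Let $k\geq n\geq3$ and $s=n$, so that $T^0_{k,s}$ is the whole common kernel of the $\gamma_i$. From \eqref{eqn Z} we read off that the duality holds in characteristic $p$ if and only if
\[
p>N+2k-2\quad(N\text{ odd}),\qquad p>N+k-3\quad(N\text{ even}).
\]

(2) In general the condition is not a lower bound on $p$. For instance $Z(3,3)=\{-4,-3,-2,0,2,4\}$. For $N=21$ and $k=s=3$ the duality fails exactly for $p=2,3,5,7,17,19,23$.
\end{exmp}

Over a finite field of odd characteristic, the algebra $\fU$ can be replaced by the finite group.

\begin{cor}
Let $N\geq5$ and let $K$ be any field of odd characteristic $p$. The images of $K[\Sk]$ and $K[G(\mathbb F_p)]$ in $\End(H_K)$ are the centralizers of each other if and only if $p\nmid k!\prod_{z\in Z(k,s)}(N+z)$.
\end{cor}

\begin{proof}
The image of $K[G(\mathbb F_p)]$ lies in that of $\fU_K$, so the condition is necessary by Theorem \ref{thm main}.

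Assume the condition. Then $H_K=\bigoplus_\lam W(\lam)_K\otimes S^\lam_K$, and all the factors are absolutely irreducible. We have $\langle\hat\lam,\alpha_i^\vee\rangle\leq k<p$ for every simple root, except that $\langle\hat\lam,\alpha_2^\vee\rangle=k+1$ for $N=5$ and $\lam=(k/2,k/2)$. In that case $k+1=N+z$ for the removable box, so $p>k+1$. Thus all the $\hat\lam$ are $p$-restricted. By Steinberg's restriction theorem \cite{st}, the $W(\lam)_K$ remain absolutely irreducible and pairwise non-isomorphic under $G(\mathbb F_p)$, and the assertion follows.
\end{proof}

\end{document}
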